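\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{corx}[thrmx]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rmk}[thrm]{Remark}

\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}

\title{Extremals of the correlation inequalities for volume polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huh, Micha{\l}ek, Wang and Xiao proved a family of inequalities, indexed by covers of multisets, which contains the Alexandrov--Fenchel, reverse Khovanskii--Teissier, Bollob\'as--Thomason and Hadamard--Fischer inequalities. They asked for the equality cases for mixed volumes and mixed discriminants.
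(1) For every cover and all reference bodies or matrices, we prove that a nontrivial equality holds if and only if the volume polynomial factors along a partition determined by the cover. The same criterion holds for nef divisors in every characteristic.
(2) When the references are absent, smooth or positive definite, the extremals are explicit direct sums.
(3) For separating covers and arbitrary references, equality is equivalent to dimension conditions and one Alexandrov--Fenchel equality.
We also determine the equality cases of the associated negative correlation inequality for partitions of a basis of a linear matroid.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Correlation inequalities}
Let $X$ be a projective variety of dimension $d\geq2$, and write $\alpha^{[j]}=\alpha^j/j!$ for a divisor class $\alpha$. Nef classes on $X$ satisfy the Khovanskii--Teissier, or Alexandrov--Fenchel, inequality
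\begin{equation}\tag{\textbf{AF}}
(\alpha^2\gamma_3\cdots\gamma_d)(\beta^2\gamma_3\cdots\gamma_d)\leq(\alpha\beta\gamma_3\cdots\gamma_d)^2,
\end{equation}
and the reverse Khovanskii--Teissier inequality \cite{LX,JL}
\begin{equation}\tag{\textbf{rKT}}
(\alpha^{[d]})(\beta_1\cdots\beta_d)\leq(\beta_1\cdots\beta_s\,\alpha^{[d-s]})(\beta_{s+1}\cdots\beta_d\,\alpha^{[s]}).
\end{equation}
Huh, Micha{\l}ek, Wang and Xiao \cite{HMWX} showed that both belong to one family, which we now recall.

Let $E$ be a finite set. A multiset on $E$ is a function $U:E\to\N$, and $|U|=\sum_eU(e)$. Fix a multiset $B$ with $|B|=d$ and $B(e)>0$ for all $e$. For $r\geq1$, an \emph{$r$-cover} of $B$ is a list $I=(I_1,\dots,I_m)$ of multisets $I_j\leq B$ with $\sum_jI_j=rB$. Given nef classes $\alpha$ and $\beta_e$, $e\in E$, consider
\[
f(x_0,x)=\frac1{d!}\Big(x_0\alpha+\sum_{e\in E}x_e\beta_e\Big)^d.
\]
For $U\leq B$, let $p(U)$ be the coefficient of $x_0^{d-|U|}x^U$ in $f$, divided by $\prod_e\binom{B(e)}{U(e)}$. The correlation inequality of \cite[Theorem 1.2]{HMWX} is
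\begin{equation}\tag{\textbf{Cor}}
p(B)^r\,p(0)^{m-r}\leq p(I_1)\cdots p(I_m).
\end{equation}

It passes to limits of positive multiples of such polynomials, which are called \emph{volume polynomials}. These include
\begin{equation}\label{eq:f}
f(x_0,x)=\frac1{d!}\,V\Big(\big(x_0K+\textstyle\sum_ex_eP_e\big)[d],\,Q_1,\dots,Q_k\Big),
\end{equation}
where $K,P_e,Q_i$ are convex bodies in $\R^{d+k}$, $V$ is the mixed volume, and $C[d]$ stands for $d$ copies of $C$. Convex bodies are nonempty compact convex sets, possibly without interior. The polynomial \eqref{eq:f} is also a volume polynomial when $K,P_e,Q_i$ are positive semidefinite Hermitian matrices of size $d+k$ and $V$ is the mixed discriminant. We call $Q=(Q_1,\dots,Q_k)$ the \emph{references}.

\subsection{Motivation}
The following question is raised in \cite{HMWX}, after their Corollary 1.6.
\begin{quote}
\emph{Which convex bodies, and which matrices, give equality in} (\textbf{Cor})\emph{?}
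\end{quote}

Earlier results concern special members of the family. For (\textbf{AF}), the extremals were determined by Panov \cite{Pan} for mixed discriminants, by Schneider \cite[Section 7.6]{Sch} for smooth references, and by Shenfeld and van Handel \cite{SvH} for polytopes. The recent preprint \cite{AFeq} treats arbitrary convex bodies. If $k=0$ and the $P_e$ are coordinate segments, (\textbf{Cor}) is the inequality of Bollob\'as and Thomason \cite{BT}, whose extremals are products; see \cite{BKX}. If the $P_e$ are coordinate segments and all $Q_i$ equal $K$, one gets a local Bollob\'as--Thomason inequality, whose equality cases are studied in \cite{AGM}. A refinement of (\textbf{rKT}) for mixed volumes, with a discussion of equality, appears in \cite{God}.

The proof of (\textbf{Cor}) approximates the data by divisors on a sequence of different varieties, so it does not retain information about equality. We attach a convex body to each approximation in such a way that the required information survives in the limit.

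\subsection{The main results}
If the left side of (\textbf{Cor}) vanishes, equality just means that some $p(I_j)$ vanishes. For \eqref{eq:f} this is decided by a classical dimension criterion, recalled in Section \ref{sec:bodies}. We therefore assume in Theorems \ref{thmA}--\ref{thmC} that
\[
p(0)>0,\qquad p(B)>0.
\]

\subsubsection{Factorization}
Only the following data of the cover matter.

\begin{defn}
An element $e\in E$ is \emph{split} if $0<I_j(e)<B(e)$ for some $j$. We partition $E$ into \emph{blocks} as follows. Each split element is a block by itself. Two other elements are in the same block when they occur in exactly the same members of $I$. For a block $T$, put $d_T=\sum_{e\in T}B(e)$ and $x_T=(x_e)_{e\in T}$.
\end{defn}

Our main theorem is a necessary and sufficient condition which applies to every cover and all references.

\begin{thrmx}\label{thmA}
Let $f$ be a volume polynomial over an algebraically closed field, for example any polynomial \eqref{eq:f}. The following are equivalent:
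\begin{enumerate}
\item Equality holds in \textup{(\textbf{Cor})}.
\item There is a factorization over the blocks
\[
f(x_0,x)=\prod_Tf_T(x_0,x_T),
\]
where $f_T$ is homogeneous of degree $d_T$, and $f_{\{e\}}$ is a multiple of a power of a linear form whenever $e$ is split.
\end{enumerate}
\end{thrmx}

Thus one identity between a few coefficients forces the whole polynomial to factor. For instance, equality in (\textbf{rKT}) with positive sides is equivalent to a factorization of $f$ into a form of degree $s$ in $x_0,x_1,\dots,x_s$ and a form of degree $d-s$ in $x_0,x_{s+1},\dots,x_d$.

\subsubsection{Direct sums}
A convex body is \emph{smooth} if it has interior points and a unique supporting hyperplane at each boundary point. The next result includes the case $k=0$ and the case where the references are balls. It assumes no regularity of $K$ or of the $P_e$.

\begin{thrmx}\label{thmB}
Let $f$ be given by \eqref{eq:f} with $k\geq0$ smooth references, and suppose that there are at least two blocks. Equality holds in \textup{(\textbf{Cor})} if and only if there are linearly independent subspaces $W_T$ of dimensions $d_T$ such that, after translating the bodies,
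\begin{enumerate}
\item $P_e\subset W_T$ for all $e\in T$;
\item $K=\sum_TK_T$ with convex bodies $K_T\subset W_T$;
\item $K_{\{e\}}$ is a positive multiple of $P_e$ whenever $e$ is split.
\end{enumerate}
The same holds for mixed discriminants with positive definite references. In that case there are no translations, and $C\subset W$ means that the range of $C$ lies in $W$.
\end{thrmx}

If there is only one block, either all $I_j$ lie in $\{0,B\}$ and (\textbf{Cor}) is an identity, or $E$ is a single split element. The latter case is covered by the next theorem.

\subsubsection{Separating covers}
Call $I$ \emph{separating} if every block consists of one element which is split or has multiplicity one. The covers of Hadamard type (all singletons), of Loomis--Whitney type (their complements) and of Khovanskii--Teissier type are separating. Write $Q_J=\sum_{i\in J}Q_i$, and let $\omega$ be the unit ball.

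\begin{thrmx}\label{thmC}
Let $f$ be given by \eqref{eq:f} with arbitrary references, and let $I$ be separating. Equality holds in \textup{(\textbf{Cor})} if and only if both of the following hold:
\begin{enumerate}
\item For each $e\in E$ there is $J\subset\{1,\dots,k\}$ with $\dim(P_e+Q_J)=B(e)+|J|$.
\item For some $L=\sum_et_eP_e$ with all $t_e>0$,
\[
V(K,K,\omega[d-2],Q)=V(K,L,\omega[d-2],Q)=V(L,L,\omega[d-2],Q).
\]
\end{enumerate}
The same holds for mixed discriminants, with rank in place of dimension and with $\omega$ the identity matrix.
\end{thrmx}

Condition (2) is an equality in (\textbf{AF}), to which the classifications quoted above apply.

We make the scope of these statements explicit. For a non-separating cover with non-smooth references, or singular reference matrices, our answer is the criterion of Theorem \ref{thmA}; we do not convert it into a decomposition of $K$. Theorem \ref{thmB} is false in that generality, by Remark \ref{rmk:pyramid}. Transcendental classes on K\"ahler manifolds are not treated here.

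\subsubsection{Linear matroids}
Let $M$ be a matroid representable over a field, and let $\Pr(S)$ be the probability that a uniformly random basis contains $S$. If a basis $B$ is partitioned into nonempty sets $I_1,\dots,I_m$, then $\Pr(B)\leq\prod_j\Pr(I_j)$ by \cite[Theorem 1.1]{HMWX}.

\begin{corx}\label{corD}
One has $\Pr(B)=\prod_j\Pr(I_j)$ if and only if $M=M_1\oplus\dots\oplus M_m$ with $I_j$ a basis of $M_j$ for each $j$.
\end{corx}

\subsection{Organization}
Section \ref{sec:pre} collects background and two consequences of the Hodge index theorem. Section \ref{sec:body} constructs the convex body attached to a volume polynomial. In Section \ref{sec:prop} we use it to show that equality propagates to lower dimensions. Theorem \ref{thmA} is proved in Section \ref{sec:fact}, and the remaining results in Section \ref{sec:geom}.

\section{Preliminaries}\label{sec:pre}

Varieties are integral and defined over an algebraically closed field $\Bbbk$. We write $\N=\{0,1,\dots\}$, $[d]=\{1,\dots,d\}$, $S^c=[d]\setminus S$ and $t_+=\max(t,0)$. The standard basis vectors are denoted by $\eps_i$.

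\subsection{Volume polynomials}
A \emph{volume polynomial} of degree $d$ is a coefficientwise limit of polynomials $\frac{\kappa}{d!}(\sum_ix_iD_i)^d$, where $\kappa\geq0$ and the $D_i$ are nef divisors on a projective variety of dimension $d$. The variety may change along the sequence.

Given such an $f$, we call the vectors of its domain \emph{classes} and write
\[
v_1\cdots v_d=\partial_{v_1}\cdots\partial_{v_d}f.
\]
A class is \emph{nef} if its coordinates are nonnegative, and \emph{positive} if they are all positive. Two products of the same length are \emph{numerically equivalent}, written $\equiv$, if they agree after multiplication by any product of complementary length.

We use the following known facts.
\begin{enumerate}
\item[(V1)] Volume polynomials are preserved by linear substitutions with nonnegative coefficients. By Bertini's theorem they are also preserved by $\partial_v$ for nef $v$.
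\item[(V2)] They are Lorentzian \cite[Theorem 4.6]{BH}. In particular, for nef $v_3,\dots,v_d$, the form $(u,v)\mapsto uvv_3\cdots v_d$ has at most one positive eigenvalue. Moreover the support has the symmetric exchange property: if $\mu,\nu$ are in the support and $\mu_i>\nu_i$, then there is $j$ with $\mu_j<\nu_j$ such that $\mu-\eps_i+\eps_j$ and $\nu+\eps_i-\eps_j$ are in the support.
\item[(V3)] They are preserved by \emph{truncation}, which deletes the monomials of degree greater than $b$ in a variable $x_i$. They are also preserved by the subsequent \emph{polarization}, which replaces $x_i^j$ by $\binom bj^{-1}$ times the $j$-th elementary symmetric polynomial in new variables $x_{i,1},\dots,x_{i,b}$. See \cite[Corollary 3.3 and Proposition 4.1]{GHMSW}.
\item[(V4)] The polynomials $\vol(\sum_ix_iC_i)$ of convex bodies and $\det(\sum_ix_iC_i)$ of positive semidefinite Hermitian matrices are volume polynomials \cite[Section 2]{HMWX}.
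\end{enumerate}
By (V1) and (V4), the polynomial \eqref{eq:f} is a volume polynomial, and it remains one when finitely many further bodies or matrices are added as variables.

\subsection{Two consequences of the Hodge index theorem}
We use the first part of (V2) in the following form.
\begin{quote}
(\textbf{HI}) \emph{Let $q$ be a symmetric bilinear form with at most one positive eigenvalue. If $q(w,w)>0$ and $q(u,w)=0$, then $q(u,u)\leq0$, with equality only if $q(u,\cdot)=0$.}
\end{quote}
Indeed, $q$ is negative semidefinite on the orthogonal complement of $w$.

\begin{lem}\label{lem:fibre}
Let $\beta_1,\dots,\beta_s$ be nef, with $1\leq s<d$ and $\beta_1\cdots\beta_s\not\equiv0$. Suppose that every product of $s+1$ classes from their span is numerically zero. Then every product of $s$ classes from their span is numerically a multiple of $\beta_1\cdots\beta_s$.
\end{lem}

\begin{proof}
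Put $l=d-s$. Let $\gamma_1',\gamma_1,\dots,\gamma_s$ be combinations of $\beta_1,\dots,\beta_s$ with positive coefficients, and let $w_1,\dots,w_l$ be positive classes. Both terms of the ratio
\[
\rho=\frac{\gamma_1\gamma_2\cdots\gamma_s\,w_1\cdots w_l}{\gamma_1'\gamma_2\cdots\gamma_s\,w_1\cdots w_l}
\]
are positive. Consider $q(x,y)=xy\,\gamma_2\cdots\gamma_s\,w_2\cdots w_l$ and $u=\gamma_1-\rho\gamma_1'$. We have $q(w_1,w_1)>0$ and $q(u,w_1)=0$, while $q(u,u)=0$ by hypothesis. Hence $q(u,\cdot)=0$ by (\textbf{HI}).

It follows that $\rho$ does not depend on $w_1$, and by symmetry it depends on none of the $w_i$. Thus $\gamma_1\gamma_2\cdots\gamma_s\equiv\rho\,\gamma_1'\gamma_2\cdots\gamma_s$. Changing one factor at a time, we see that all products $\gamma_1\cdots\gamma_s$ are numerically proportional. Multilinearity gives the lemma.
\end{proof}

The next lemma is a numerical form of Teissier proportionality. The argument is that of Hu and Xiao \cite[Section 5]{HX}, and goes back to Fenchel in convex geometry; see \cite[Theorem 7.6.9]{Sch}.

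\begin{lem}\label{lem:teissier}
Let $\alpha,\beta$ be nef. If the numbers $\alpha^i\beta^{d-i}$, $0\leq i\leq d$, are equal and positive, then $\alpha\equiv\beta$.
\end{lem}

\begin{proof}
Let $w_1,\dots,w_{d-1}$ be positive classes. The numbers $\alpha^i\beta^{d-j-i}w_1\cdots w_j$ are positive. We show by induction on $j\leq d-1$ that they are independent of $i$. Assume this for some $j\leq d-2$, and put
\[
q(x,y)=xy\,\alpha^i\beta^{d-j-2-i}w_1\cdots w_j,\qquad u=\alpha-\beta.
\]
Then $q(\alpha,\alpha)>0$ and $q(u,\alpha)=q(u,u)=0$. So $q(u,w_{j+1})=0$ by (\textbf{HI}), which is the assertion for $j+1$. The case $j=d-1$ gives $\alpha\equiv\beta$.
\end{proof}

\subsection{Convex bodies and matrices}\label{sec:bodies}
For convex bodies in $\R^n$ we need three classical facts \cite[Theorems 5.1.8, 5.3.1 and 7.6.8]{Sch}.
\begin{enumerate}
\item[(M1)] $V(C_1,\dots,C_n)>0$ if and only if $\dim\sum_{i\in J}C_i\geq|J|$ for all $J\subset[n]$.
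\item[(M2)] If $C_1,\dots,C_j$ lie in a $j$-dimensional subspace $W$, and $\pi:\R^n\to\R^n/W$ is the projection, then
\[
V(C_1,\dots,C_n)=\kappa\,V_W(C_1,\dots,C_j)\,V_{\R^n/W}(\pi C_{j+1},\dots,\pi C_n),
\]
where $\kappa>0$ does not depend on the bodies.
\item[(M3)] Let $q=V(\cdot,\cdot,C_3,\dots,C_n)$ with all $C_i$ smooth. If $q(K,K)=q(K,L)=q(L,L)>0$, then $K$ is a translate of $L$.
\end{enumerate}

The same statements hold for positive semidefinite Hermitian matrices. Dimension becomes rank, a segment becomes a matrix of rank one, $\pi C$ becomes $\pi C\pi^*$, and smooth becomes positive definite. The conclusion of (M3) is then $K=L$. Here (M1) follows from the Cauchy--Binet formula and Rado's theorem, as in \cite{Pan}, and (M2) is a block determinant computation. Statement (M3) follows from (\textbf{HI}) and Alexandrov's theorem that $q$ is nondegenerate; see also \cite{Tim}.

Let $f$ be given by \eqref{eq:f}, with $p(0)>0$. For $\emptyset\neq T\subset E$ put $P_T=\sum_{e\in T}P_e$. The total degree of $f$ in the variables $x_T$ is
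\begin{equation}\label{eq:degree}
\deg_{x_T}f=\min_{J\subset[k]}\big(\dim(P_T+Q_J)-|J|\big).
\end{equation}
To see this, apply (M1) to $V(P_T[j],K[d-j],Q)$. Since $V(K[d],Q)>0$, the conditions for subcollections which contain $K$, or which consist only of references, hold automatically.

\subsection{Coordinate projections}
For $\Delta\subset\R^d$ and $S\subset[d]$, let $\Delta_S$ be the image of $\Delta$ under the map which sets the coordinates in $S$ to zero. Let $|\Delta_S|$ be its $(d-|S|)$-dimensional volume, with $|\Delta_{[d]}|=1$.

\begin{lem}[\cite{BT,BKX}]\label{lem:BT}
Let $\Delta\subset\R^d$ be a convex body with interior points, and let $I$ be an $r$-cover of $[d]$. Then $|\Delta|^{m-r}\leq\prod_j|\Delta_{I_j}|$. If equality holds, then $\Delta=\Delta_{I_j}+\Delta_{I_j^c}$ for all $j$.
\end{lem}

\begin{proof}
We recall Shearer's entropy argument. Order the coordinates so that those in $I_1$ come first. Let $Z$ be uniform on $\Delta$, and let $h$ denote differential entropy. The chain rule gives
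\[
\log|\Delta_{I_j}|\geq h(Z_{I_j^c})\geq\sum_{i\notin I_j}h(Z_i\mid Z_1,\dots,Z_{i-1}).
\]
The right sides add up to $(m-r)\log|\Delta|$. In case of equality, $h(Z_{I_1^c})=h(Z_{I_1^c}\mid Z_{I_1})$. Hence $Z_{I_1}$ and $Z_{I_1^c}$ are independent, and the support of $Z$ is a product. The same argument applies to each $I_j$.
\end{proof}

\section{A convex body attached to a volume polynomial}\label{sec:body}

In this section and the next, $\alpha,\beta_1,\dots,\beta_d$ are nef classes for a volume polynomial of degree $d$. Repetitions are allowed. For a multiset $U$ on $[d]$ with $|U|\leq d$, put
\[
c(U)=\beta^U\alpha^{[d-|U|]},\qquad\beta^U=\prod_i\beta_i^{U(i)}.
\]
We write $S+i$ for the multiset obtained by adding a copy of $i$ to $S$, even if $i\in S$. The list $(\alpha;\beta_1,\dots,\beta_d)$ is \emph{nondegenerate} if $c(\emptyset)>0$ and $c([d])>0$.

A \emph{convex corner} is a convex body $\Delta\subset\R^d_{\geq0}$ with interior points such that $0\leq y\leq x$ and $x\in\Delta$ imply $y\in\Delta$. For $t\geq0$ set
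\[
\Delta_S(t)=\{x\in\R^d_{\geq0}:\ x_i=0\text{ for }i\in S,\ \ x+t\eps_1\in\Delta\}.
\]
Note that $\Delta_S(0)=\Delta_S$.

\begin{prop}\label{prop:body}
Suppose that the list is nondegenerate, and scale the polynomial so that $c([d])=1$. Then $c(S)>0$ for all $S\subset[d]$, and there is a convex corner $\Delta$ with the following properties.
\begin{enumerate}
\item For $S\subsetneq[d]$, $l=d-|S|$ and $t\geq0$,
\[
|\Delta_S(t)|\leq c(S)\Big(1-t\,\frac{c(S+1)}{l\,c(S)}\Big)_+^l.
\]
In particular $|\Delta_S|\leq c(S)$.
\item If $S=\{1,\dots,j\}$ with $0\leq j\leq d$, then $|\Delta_S|=c(S)$.
\end{enumerate}
\end{prop}

The body is a limit of Newton--Okounkov bodies \cite{KK,LM} for flags cut out by the $\beta_i$. The use of such flags is due to Jiang and Li \cite{JL}, who proved (\textbf{rKT}) with the multipoint bodies of \cite{Tru}. We work instead at one non-rational point, as in Cutkosky \cite{Cut}, and differentiate with respect to that point, as in the theory of generic order sequences \cite{SV}. The dependence on $t$ in (1) is what will control the equality cases.

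Until Section \ref{sec:limit}, let $X$ be a projective variety of dimension $d$, and let $\alpha=A$ and $\beta_i=H_i$ be very ample divisors. Put $N=H_1\cdots H_d$. We prove the proposition for the intersection numbers divided by $N$.

\subsection{The generic flag}
By Bertini's theorems \cite{Jou}, there is a dense open set of tuples $(u_1,\dots,u_d)$, $u_i\in H^0(X,H_i)$, with the following properties. Any $j<d$ of the sections cut out a geometrically integral scheme of dimension $d-j$, and all $d$ cut out a finite geometrically reduced scheme of degree $N$. Fix such a tuple, and choose $v_i\in H^0(X,H_i)$ vanishing at none of its $N$ common zeros.

Over $F=\Bbbk(z_1,\dots,z_d)$ put
\[
\sigma_i=u_i-z_iv_i,\qquad Y_S=\{\sigma_i=0\text{ for }i\in S\}\subset X_F.
\]
By openness, $(\sigma_1,\dots,\sigma_d)$ has the same properties, and no $v_i$ vanishes at a point of $Y_{[d]}$. So $Y_{[d]}$ is the generic fibre of $\phi=(u_1/v_1,\dots,u_d/v_d)$. It is therefore a single closed point $o$, with residue field $\KK=\Bbbk(X)$. Identifying $z_i$ with $\phi_i$ makes $\KK$ a separable extension of $F$ of degree $N$.

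By separability there is a unique Taylor homomorphism of $\Bbbk$-algebras
\[
\KK\to\KK[[y_1,\dots,y_d]],\qquad g\mapsto g(\phi+y),
\]
with constant term $g$, which sends $\phi_i$ to $\phi_i+y_i$. Trivialize a line bundle $\mathcal L$ at the generic point of $X$, so that $H^0(X_F,\mathcal L)\subset\KK\otimes_\Bbbk F$. The expansion of a section at $o$ is given by
\[
\tau(g\otimes a)=a\cdot g(\phi+y).
\]
The series $\tau(\sigma_i)$ is a unit times $y_i$. Since $Y_S$ is integral, a section $\xi$ vanishes on $Y_S$ exactly when $\tau(\xi)$ becomes zero on setting $y_i=0$ for $i\in S$.

Order $\N^d$ lexicographically, with the first coordinate most significant. The \emph{leading term} of $\xi\neq0$ is the term of $\tau(\xi)$ with least exponent. Let $\Gamma_n$ be the set of leading exponents of nonzero elements of $H^0(X_F,nA)$. Then $\Gamma_n+\Gamma_{n'}\subset\Gamma_{n+n'}$.

\begin{lem}\label{lem:semigroup}
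The sets $\Gamma_n$ have the following properties.
\begin{enumerate}
\item If $\mu\in\Gamma_n$, then $\mu-\mu_i\eps_i\in\Gamma_n$ for every $i$.
\item There is $n_0$ such that, whenever $\mu\in\Gamma_n$ and $w\in\KK^\times$, some section of $(n+n_0)A$ has leading term $wy^\mu$.
\item For large $n$, the set $\Gamma_n$ contains $0,\eps_1,\dots,\eps_d$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\xi=\sum g\otimes a$ have leading exponent $\mu$, where $g\in H^0(X,nA)$ and $a\in F$. Write $\tau(\xi)=\sum_\nu w_\nu y^\nu$. Expand $a(\phi+\theta\eps_i)=\sum_ja_j\theta^j$ with $a_j\in F$, and put $\xi_j=\sum g\otimes a_j$. This is again a section of $nA$. The composition rule for Taylor expansions gives
\[
\sum_j\tau(\xi_j)\theta^j=\sum_\nu w_\nu(\phi+\theta\eps_i)\,(y-\theta\eps_i)^\nu .
\]
The coefficient of $\theta^j$ involves only exponents $\nu-b\eps_i$ with $w_\nu\neq0$ and $b\leq j$. For $j=\mu_i$, the least of these is $\mu-\mu_i\eps_i$. It occurs only for $\nu=\mu$ and $b=j$, with coefficient $(-1)^jw_\mu\neq0$.

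(2) Trivialize $A$ by a nonzero global section. The constant terms of sections of $nA$ form the $F$-span of $H^0(X,nA)$ in $\KK$. These spans increase with $n$. Their union is an $F$-subalgebra of the finite extension $\KK$, hence a field, and it equals $\KK$ because $A$ is very ample. So the span is $\KK$ for some $n_0$. Now multiply by sections of $n_0A$.

(3) Nonzero sections defined over $\Bbbk$ have leading exponent $0$. Multiplying such a section of $nA-H_i$ by $\sigma_i$ gives the exponent $\eps_i$.
\end{proof}

Let $\Delta$ be the closure of $\bigcup_n\Gamma_n/n$. It is convex. By Lemma \ref{lem:semigroup} it has interior points and is stable under coordinate projections, so it is closed under decreasing coordinates within $\R^d_{\geq0}$.

The semigroup $\bigcup_n\Gamma_n\times\{n\}$ generates $\mathbb Z^{d+1}$. By \cite[Theorem 1.6]{KK}, every compact subset $C$ of the interior of $\Delta$ satisfies
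\begin{equation}\label{eq:KK}
nC\cap\N^d\subset\Gamma_n\quad\text{for all large }n.
\end{equation}
As $\#\Gamma_n\leq h^0(X,nA)=O(n^d)$, the set $\Delta$ has finite volume. Hence it is bounded, and it is a convex corner.

\subsection{The volume estimates}
We first prove Proposition \ref{prop:body}(1) for this $\Delta$. Fix $S$ and $t$, and choose $0<\lambda<1$ with $\lambda t$ rational. Let $n$ be large and divisible, put $b=n\lambda t$, and set
\[
G_n=\{\mu\in\N^d:\ \mu_i=0\text{ for }i\in S,\ \ \mu+b\eps_1\in\Gamma_n\}.
\]
We claim that
\begin{equation}\label{eq:count}
\liminf_n\frac{\#G_n}{n^l}\geq\lambda^l|\Delta_S(t)|.
\end{equation}
Take $\delta>0$ with $[0,3\delta]^d\subset(1-\lambda)\Delta$, and with $\delta<\lambda t$ if $t>0$. The compact set
\[
C=(\lambda\Delta+[0,2\delta]^d)\cap[\delta,\infty)^d
\]
lies in the interior of $\Delta$. Consider a lattice point of $n\lambda\Delta$ whose nonzero coordinates are at least $\delta n$. Replacing its zero coordinates by $\lceil\delta n\rceil$ gives a point of $nC$. By \eqref{eq:KK} and Lemma \ref{lem:semigroup}(1), the original point lies in $\Gamma_n$. So $G_n$ contains every lattice point of $n\lambda\Delta_S(t)$ whose coordinates outside $S$ are at least $\delta n$. Letting $\delta\to0$ proves \eqref{eq:count}.

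For each $\mu\in G_n$, Lemma \ref{lem:semigroup}(2) gives $N$ sections of $(n+n_0)A$ with leading exponent $\mu+b\eps_1$ and with leading coefficients independent over $F$. By the choice of order, their expansions are divisible by $y_1^b$. Since $Y_{\{1\}}$ is an integral Cartier divisor, the sections can be divided $b$ times by $\sigma_1$. The quotients have leading exponent $\mu$, and their leading terms survive restriction to $Y_S$. All these restrictions are therefore linearly independent, and
\begin{equation}\label{eq:h0}
N\,\#G_n\leq h^0\big(Y_S,(n+n_0)A-n\lambda tH_1\big).
\end{equation}

On a projective variety of dimension $l$, an ample class $A$ and any class $D$ satisfy
\begin{equation}\label{eq:vol}
\vol(D)\leq(A^l)\Big(\frac{D\cdot A^{l-1}}{A^l}\Big)_+^l .
\end{equation}
For big $D$, this follows by differentiating at $\theta=0$ the Brunn--Minkowski inequality $\vol(A+\theta D)^{1/l}\geq\vol(A)^{1/l}+\theta\vol(D)^{1/l}$ of \cite[Corollary 4.12]{LM}. Otherwise the left side is zero.

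Extend scalars to an uncountable algebraically closed field, and apply \eqref{eq:vol} on $Y_S$ to $D=(1+\theta)A-\lambda tH_1$ with rational $\theta>0$. The term $\theta A$ absorbs $n_0A$ in \eqref{eq:h0}. Use \eqref{eq:count}, and let $\theta\to0$ and $\lambda\to1$. With $H^S=\prod_{i\in S}H_i$ we obtain
\[
N|\Delta_S(t)|\leq\frac{A^lH^S}{l!}\Big(1-t\,\frac{A^{l-1}H_1H^S}{A^lH^S}\Big)_+^l ,
\]
which is (1).

For (2), let $S=\{1,\dots,j\}$ with $j<d$; the case $j=d$ is our normalization. If the leading exponent of a section has a nonzero coordinate in $S$, then so do all its exponents, and the section vanishes on $Y_S$. These sections, together with zero, form a subspace of codimension at most $N\,\#(\Gamma_n\cap n\Delta_S)$. Restriction to $Y_S$ is surjective for large $n$, so
\[
h^0(Y_S,nA)\leq N\,\#(\N^d\cap n\Delta_S).
\]
Dividing by $n^l$ gives $A^lH^S/l!\leq N|\Delta_S|$. The reverse inequality is (1) at $t=0$.

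\subsection{Passage to the limit}\label{sec:limit}
If $A$ and $H_i$ are replaced by positive multiples $a_0A$ and $a_iH_i$, the proposition holds for the image of $\Delta$ under the diagonal map with entries $a_0/a_i$. So it holds for ample $\mathbb Q$-divisors.

In general, the numbers $c(U)$ are limits of normalized intersection numbers $c_\nu(U)$ of ample $\mathbb Q$-divisors. Let $\Delta^\nu$ be the corresponding corners. By (1), the extent of $\Delta^\nu$ along the $i$-th axis is at most $c_\nu([d]\setminus\{i\})$, so the corners are uniformly bounded. By (2), their volumes tend to $c(\emptyset)>0$. A subsequence therefore converges in the Hausdorff metric to a convex corner $\Delta$.

Reflecting in the coordinate hyperplanes gives convergent convex bodies whose limit contains the origin in its interior. Hence, for each $0<\lambda<1$,
\[
\lambda\Delta\subset\Delta^\nu\subset\lambda^{-1}\Delta\quad\text{for large }\nu.
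\]
It follows that $|\Delta^\nu_S|\to|\Delta_S|$. This proves (2), and also $c(S)\geq|\Delta_S|>0$. Finally $\lambda\Delta_S(t)\subset\Delta^\nu_S(\lambda t)$, and letting $\nu\to\infty$ and then $\lambda\to1$ proves (1). Proposition \ref{prop:body} follows. \qed

\section{Propagation of equality}\label{sec:prop}

Fix a nondegenerate list $(\alpha;\beta_1,\dots,\beta_d)$. We call $S\subset[d]$ \emph{tight} if
\[
c(S)\,c(S^c)=c(\emptyset)\,c([d]).
\]
The sets $\emptyset$ and $[d]$ are always tight.

\subsection{From covers to bipartitions}

\begin{prop}\label{prop:tight}
Let $I$ be an $r$-cover of $[d]$ with $c([d])^rc(\emptyset)^{m-r}=\prod_jc(I_j)$. Then every $I_j$ is tight.
\end{prop}

\begin{proof}
Normalize $c([d])=1$. Let $S$ be a member of $I$, and reorder the $\beta_i$ so that $S^c$ is an initial segment. Take $\Delta$ from Proposition \ref{prop:body}. By Lemma \ref{lem:BT},
\[
c(\emptyset)^{m-r}=|\Delta|^{m-r}\leq\prod_j|\Delta_{I_j}|\leq\prod_jc(I_j),
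\]
and both inequalities must be equalities. Thus $\Delta=\Delta_S+\Delta_{S^c}$ and $|\Delta_S|=c(S)$. Our ordering gives $|\Delta_{S^c}|=c(S^c)$. Therefore $c(\emptyset)=c(S)c(S^c)$.
\end{proof}

\subsection{Lowering the dimension}

\begin{prop}\label{prop:propagate}
Let $S\neq[d]$ be tight and let $i\in S$. Then
\begin{enumerate}
\item $c(S+i)=0$;
\item $c(\{i\})\,c([d])=c(S)\,c(S^c+i)$.
\end{enumerate}
\end{prop}

For the polynomial obtained by applying $\partial_{\beta_i}$, the list with $\beta_i$ omitted is nondegenerate, since $c(\{i\})>0$. Statement (2) says that $S\setminus\{i\}$ is tight for this shorter list. So the proposition can be iterated.

\begin{proof}
Normalize $c([d])=1$, reorder so that $i=1$, and take $\Delta$ from Proposition \ref{prop:body}. Since $\Delta\subset\Delta_S+\Delta_{S^c}$,
\[
c(\emptyset)=|\Delta|\leq|\Delta_S|\,|\Delta_{S^c}|\leq c(S)c(S^c)=c(\emptyset).
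\]
Hence
\begin{equation}\label{eq:product}
\Delta=\Delta_S+\Delta_{S^c},\qquad|\Delta_S|=c(S),\qquad|\Delta_{S^c}|=c(S^c).
\end{equation}
For small $t>0$ we have $t\eps_1\in\Delta_{S^c}$, and so $\Delta_S(t)=\Delta_S$. Proposition \ref{prop:body}(1) now forces $c(S+1)=0$.

Next, $\Delta_{S^c}(t)$ is a translate of $\Delta_{S^c}\cap\{x_1\geq t\}$. Applying Proposition \ref{prop:body}(1) to $S^c$, we get
\[
c(S^c)-t\,|\Delta_{S^c\cup\{1\}}|\leq|\Delta_{S^c}(t)|\leq c(S^c)-t\,c(S^c+1)+O(t^2).
\]
Thus $|\Delta_{S^c\cup\{1\}}|\geq c(S^c+1)$, and the reverse inequality is part of Proposition \ref{prop:body}. Finally $\{1\}$ is an initial segment, so \eqref{eq:product} gives
\[
c(\{1\})=|\Delta_{\{1\}}|=|\Delta_S|\,|\Delta_{S^c\cup\{1\}}|=c(S)\,c(S^c+1).\qedhere
\]
\end{proof}

\section{Factorization of the volume polynomial}\label{sec:fact}

\subsection{Covers of sets}
Let $f(x_0,\dots,x_d)$ be a volume polynomial of degree $d$, with basis classes $\alpha,\beta_1,\dots,\beta_d$. Assume that this list is nondegenerate.

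\begin{prop}\label{prop:two}
If $S$ is tight, then $f$ is the product of a form in $x_0,x_S$ and a form in $x_0,x_{S^c}$.
\end{prop}

\begin{proof}
Put $s=|S|$ and $l=d-s$. We may assume $s,l\geq1$.

\smallskip
\textbf{Claim:} $\deg_{x_S}f=s$ and $\deg_{x_{S^c}}f=l$.

Since $c(S)>0$, the exponent $\mu$ of $x_0^l\prod_{i\in S}x_i$ is in the support of $f$. Suppose that the support contains $\nu$ with $\sum_{i\in S}\nu_i>s$, and choose such a $\nu$ with $\nu_0$ maximal. Then $\nu_0<\mu_0$. By (V2), there is $j\neq0$ such that $\mu-\eps_0+\eps_j$ and $\nu+\eps_0-\eps_j$ are in the support. The first condition says $c(S+j)>0$, so $j\notin S$ by Proposition \ref{prop:propagate}(1). The second then contradicts the choice of $\nu$. The same argument applies to $S^c$, and the claim follows.

\smallskip
Fix $x_1,\dots,x_d>0$ and put $\gamma=\sum_{i\in S}x_i\beta_i$ and $\delta=\sum_{i\notin S}x_i\beta_i$. By the claim and Lemma \ref{lem:fibre}, there are $a,b>0$ with
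\[
\gamma^s\equiv a\,\beta^S,\qquad\delta^l\equiv b\,\beta^{S^c}.
\]
Consider the list consisting of $\alpha$, $s$ copies of $\gamma$ and $l$ copies of $\delta$. It is nondegenerate, and the set of copies of $\gamma$ is tight. Put $c_{ij}=\gamma^i\delta^j\alpha^{[d-i-j]}$. Then
\begin{equation}\label{eq:rankone}
c_{ij}\,c_{sl}=c_{il}\,c_{sj}\qquad(0\leq i\leq s,\ 0\leq j\leq l).
\end{equation}
This is trivial if $i=s$ or $j=l$. Otherwise it follows by applying Proposition \ref{prop:propagate}(2) successively to $i$ copies of $\gamma$ and $j$ copies of $\delta$.

By the claim, $c_{ij}=0$ if $i>s$ or $j>l$. Hence
\[
c_{sl}\,f(1,x)=\Big(\sum_{i=0}^s\frac{c_{il}}{i!}\Big)\Big(\sum_{j=0}^l\frac{c_{sj}}{j!}\Big)
=\big(\delta^l(\alpha+\gamma)^{[s]}\big)\big(\gamma^s(\alpha+\delta)^{[l]}\big).
\]
Dividing by $ab$ gives
\[
c([d])\,f(1,x)=\big(\beta^{S^c}(\alpha+\gamma)^{[s]}\big)\big(\beta^S(\alpha+\delta)^{[l]}\big).
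\]
The first factor is a polynomial of degree $s$ in $x_S$, and the second is a polynomial of degree $l$ in $x_{S^c}$. The identity holds for all positive $x$, hence identically. Homogenizing gives the result.
\end{proof}

\begin{prop}\label{prop:sets}
Suppose that equality holds in \textup{(\textbf{Cor})} for an $r$-cover of the set $[d]$. Then $f=\prod_Tf_T(x_0,x_T)$, where $T$ runs over the blocks and $f_T$ is homogeneous of degree $|T|$.
\end{prop}

\begin{proof}
Here $p(S)=c(S)$. By Propositions \ref{prop:tight} and \ref{prop:two} and unique factorization, no irreducible factor of $f$ involves both a variable indexed by $I_j$ and a variable indexed by $I_j^c$. So each irreducible factor involves only $x_0$ and the variables of one block. Group the factors accordingly. As $x_1\cdots x_d$ occurs in $f$, we have $\deg f_T\geq|T|$. The degrees add up to $d$, so these are equalities.
\end{proof}

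\subsection{Covers of multisets}
We pass to multisets by truncation and polarization, as is done for the inequality in \cite{HMWX}. One further step shows that the truncation removed nothing.

\begin{proof}[Proof of Theorem \ref{thmA}]
Assume (2). Then $p(U)=\prod_Tp_T(U|_T)$, where $p_T$ is formed from $f_T$ and $B|_T$. It suffices to check equality for each block. If $T$ contains no split element, then $I_j|_T$ equals $B|_T$ for $r$ indices $j$ and is zero for the others. If $T=\{e\}$ with $e$ split, then $p_T(u)=\kappa\lambda^u$ for some $\kappa,\lambda$, and $\sum_jI_j(e)=rB(e)$. In both cases equality holds.

Now assume (1). Let $f_{\leq}$ be obtained from $f$ by truncating each split variable $x_e$ at degree $B(e)$. Introduce variables indexed by the $d$-element set
\[
\widetilde E=\{(e,i):e\in E,\ 1\leq i\leq B(e)\}.
\]
Let $g$ be obtained from $f_\leq$ by polarizing the split variables and substituting $x_e=\sum_ix_{e,i}$ for the others. By (V1) and (V3), $g$ is a volume polynomial.

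Suppose that $S\subset\widetilde E$ contains $U(e)$ copies of each $e$, where $U(e)\in\{0,B(e)\}$ if $e$ is not split. The numbers $c_g$ attached to $g$ satisfy
\begin{equation}\label{eq:polar}
c_g(S)=p(U)\prod_{e\text{ not split}}U(e)!.
\end{equation}
In particular, the list of basis classes of $g$ is nondegenerate.

Lift each $I_j$ to a subset of $\widetilde E$. Take the images of these lifts under all elements of the group $G$ which permutes the copies of each $e$ independently. We obtain an $r|G|$-cover of $\widetilde E$ with $m|G|$ members. By \eqref{eq:polar}, it gives equality for $g$. Its blocks are the singletons $\{(e,i)\}$ with $e$ split, and the full preimages of the other blocks of $I$.

Apply Proposition \ref{prop:sets} to $g$. Since $c_g(\emptyset)>0$, the factor of a singleton $(e,i)$ with $e$ split can be normalized to $x_0+\lambda_{e,i}x_{e,i}$. By symmetry $\lambda_{e,i}=\lambda_e$ is independent of $i$. Substitute $x_{e,i}=x_e$ for split $e$, and $x_{e,i}=x_e/B(e)$ otherwise. This recovers $f_\leq$, and shows that $f_\leq$ has a factorization as in (2).

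If no element is split, then $f=f_\leq$ and we are done. In general, $f$ and $f_\leq$ have the same numbers $p(U)$. The factorization of $f_\leq$ therefore shows that $f$ gives equality for the $1$-cover $(B|_T)_T$. This cover has the same blocks as $I$ and no split elements. By the case just settled, $f$ is a product of forms of degree $d_T$ in $x_0,x_T$. In particular $\deg_{x_e}f\leq B(e)$ whenever $e$ is split for $I$. Thus $f=f_\leq$.
\end{proof}

\section{The shape of the extremals}\label{sec:geom}

We write the proofs of Theorems \ref{thmB} and \ref{thmC} for convex bodies. They apply to matrices through the dictionary of Section \ref{sec:bodies}, and we indicate the few differences. A product of $d$ bodies means their mixed volume with the references $Q$. Numerical equivalence is tested against all convex bodies. The results above apply to it because any finite family of test bodies can be added to the variables.

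\subsection{Smooth references}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose that (1)--(3) hold. By (M2), $f$ is a constant multiple of
\begin{equation}\label{eq:prodvol}
\prod_T\vol_{W_T}\Big(x_0K_T+\sum_{e\in T}x_eP_e\Big).
\end{equation}
So equality holds by Theorem \ref{thmA}.

Conversely, assume equality. Theorem \ref{thmA} gives $\deg_{x_T}f=d_T<d$. The references have full dimension, so every nonempty $J$ contributes at least $d$ in \eqref{eq:degree}. Hence $\dim P_T=d_T$. After translations, the $P_e$ with $e\in T$ span a subspace $W_T$ of dimension $d_T$. Since $p(B)>0$, (M1) shows that the sum $W=\sum_TW_T$ is direct. This proves (1).

\smallskip
\textbf{Claim:} a translate of $K$ lies in $W$.

Fix a block $T$, and let $W'$ be the sum of the other subspaces. Form the list containing $B(e)$ copies of each $P_e$. The factorization of $f$ shows that the copies indexed by $T$ form a tight set. By (M2), we may replace them by segments forming a basis of $W_T$, and the remaining bodies by segments forming a basis of $W'$. This preserves nondegeneracy and tightness.

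Apply Proposition \ref{prop:propagate}(2) until one segment $v\subset W_T$ and one segment $w\subset W'$ remain. Let $\pi$ be the projection along the span of the other $d-2$ segments, and put $q=V(\cdot,\cdot,\pi Q_1,\dots,\pi Q_k)$. By (M2), tightness now reads
\[
q(\pi K,\pi K)\,q(\pi v,\pi w)=2\,q(\pi K,\pi v)\,q(\pi K,\pi w)>0.
\]
Consider the parallelogram
\[
L=\frac{q(\pi K,\pi w)\,\pi v+q(\pi K,\pi v)\,\pi w}{q(\pi v,\pi w)}\subset\pi W.
\]
Since $q(\pi v,\pi v)=q(\pi w,\pi w)=0$, we get $q(\pi K,\pi K)=q(\pi K,L)=q(L,L)$. Projections of smooth bodies are smooth, so $\pi K$ is a translate of $L$ by (M3). As $\ker\pi\subset W$, the claim follows.

\smallskip
By (M2) we may now discard the references and assume $f=\vol_W(x_0K+\sum_ex_eP_e)$, with the product measure on $W=\bigoplus_TW_T$. Let $K_T$ be the projection of $K$ to $W_T$ along the other summands.

Apply $\prod_{e\notin T}\partial_e^{B(e)}$ to $f$. By the factorization, the result is a nonzero multiple of $f_T$. By (M2), it is also a positive multiple of the factor indexed by $T$ in \eqref{eq:prodvol}. So $f$ is a multiple of \eqref{eq:prodvol}, and setting $x_0=0$ shows that the two are equal. Setting $x=0$ gives
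\[
\vol_W(K)=\prod_T\vol_{W_T}(K_T)>0.
\]
Since $K\subset\sum_TK_T$, this proves (2). For matrices, the same identity is equality in Fischer's inequality for the positive definite matrix $K$ on $W$, which forces $K$ to be block diagonal.

If $e$ is split, then $\vol(x_0K_{\{e\}}+x_eP_e)$ is a power of a linear form, and both bodies have full dimension in $W_{\{e\}}$. The equality case of the Brunn--Minkowski inequality gives (3). For matrices, (3) follows by simultaneous diagonalization.
\end{proof}

\begin{rmk}\label{rmk:pyramid}
Smoothness cannot be dropped. Let $d=2$ and $k=1$, let $P_1,P_2$ be the first two unit coordinate segments, and let $K=Q_1$ be a right pyramid of height one over $P_1+P_2$. Then $V(K,K,Q_1)=1/3$ and $V(P_1,P_2,Q_1)=V(K,P_i,Q_1)=1/6$. Equality holds for the cover $(\{1\},\{2\})$, although $K$ is not a parallelogram.
\end{rmk}

\subsection{Separating covers}

\begin{proof}[Proof of Theorem \ref{thmC}]
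Assume equality. Since $I$ is separating, Theorem \ref{thmA} gives
\[
f=p(0)\prod_e(x_0+\lambda_ex_e)^{B(e)},\qquad\lambda_e>0.
\]
Condition (1) follows from \eqref{eq:degree}. Put $L=\sum_e\lambda_e^{-1}P_e$. Then
\[
(x_0K+tL)^{[d]}=p(0)(x_0+t)^d,
\]
so the numbers $K^iL^{d-i}$ are equal and positive. Lemma \ref{lem:teissier} gives $K\equiv L$, which implies (2).

Conversely, assume (1) and (2), and let $u=K-L$ be the formal difference. Since $p(0)>0$, any product of $d$ bodies of full dimension is positive. By (2) and (\textbf{HI}), $u\,\omega^{d-2}\equiv0$.

We replace the copies of $\omega$ one at a time, by an argument as in \cite[Section 3]{HX}. Call a body regular if it has $C^2$ boundary with positive curvature; for matrices, regular means positive definite. Suppose that $d\geq3$ and $u\,\omega\,\Gamma\equiv0$, where $\Gamma$ is a product of $d-3$ regular bodies. For regular $C$ and large $\lambda$, we can write $\lambda\omega=C+C'$ with $C'$ regular. Applying (\textbf{HI}) with $w=\omega$ gives
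\[
u^2C\,\Gamma\leq0,\qquad u^2C'\,\Gamma\leq0.
\]
The sum of these numbers is $\lambda u^2\omega\Gamma=0$. So both vanish, and (\textbf{HI}) gives $u\,C\,\Gamma\equiv0$. After $d-2$ steps, the density of regular bodies yields $K\equiv L$.

By (1) and (M1), every product containing more than $B(e)$ copies of $P_e$ vanishes. Therefore
\[
f=\Big(\sum_e(t_ex_0+x_e)P_e\Big)^{[d]}=p(B)\prod_e(t_ex_0+x_e)^{B(e)},
\]
and equality holds by Theorem \ref{thmA}.
\end{proof}

\subsection{Linear matroids}

\begin{proof}[Proof of Corollary \ref{corD}]
For a direct sum, the events in question are independent, so equality holds.

For the converse we may assume $m\geq2$. The basis generating polynomial of $M$ is the volume polynomial of the closure of a linear space in a product of projective lines \cite{AB}. Substitute $y_e=x_0+x_e$ for the variable of $e\in B$, and $x_0$ for all other variables. This gives the volume polynomial
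\[
f=\sum_{B'\text{ a basis}}x_0^{|B'\setminus B|}\prod_{e\in B'\cap B}y_e,
\]
for which $p(S)$ is the number of bases containing $S$. Thus $\Pr(B)=\prod_j\Pr(I_j)$ is equality in (\textbf{Cor}). By Theorem \ref{thmA}, $f$ is a product of forms of degree $|I_j|$ in $x_0$ and $(y_e)_{e\in I_j}$.

For $e\in B$, let $C_e$ be the set of elements outside $B$ whose fundamental circuit contains $e$. In $f$, the coefficient of $y^B$ is $1$, and that of $x_0y^{B\setminus\{e\}}$ is $|C_e|$. If $e,e'$ lie in different parts, the factorization shows that the coefficient of $x_0^2y^{B\setminus\{e,e'\}}$ is $|C_e||C_{e'}|$.

On the other hand, represent $M$ by a matrix in which $B$ is the standard basis. A pair replacing $e,e'$ has a nonzero minor in the rows $e,e'$. So it consists of an element of $C_e$ and a different element of $C_{e'}$. There are at most $|C_e||C_{e'}|-|C_e\cap C_{e'}|$ such pairs, and hence $C_e\cap C_{e'}=\emptyset$. Every column of the matrix is therefore supported in a single part $I_j$, which gives the direct sum decomposition.
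\end{proof}

\end{document}
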